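\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newtheorem*{notation}{\textbf{Notation}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{|\mathbb{S}^{2m-1}|}
\newcommand{\dd}{i\partial\overline{\partial}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title[Resolution of extremal and Kcsc orbifolds]{A short proof of the resolution theorems for extremal and constant scalar curvature K\"ahler orbifolds}
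\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it 2020 Math. Subject Classification:} 58E11, 32Q15, 53C55.

\section{Introduction}

This paper gives a short and self-contained solution of the following problem, first solved by Arezzo, Lena and Mazzieri \cite{ALM}.

\begin{problem*}
Let $(M,\omega)$ be a compact connected K\"ahler orbifold of complex dimension $m\ge2$ with isolated singularities. Choose points $p_1,\dots,p_S$, with local groups $\Gamma_j\subset U(m)$, and scalar flat ALE K\"ahler resolutions $(X_j,\eta_j)$ of $\CC^m/\Gamma_j$. For $\ep>0$ small and $t\in(\RR^+)^S$, form $\tilde M$ by replacing a ball around each $p_j$ with a piece of $X_j$, scaled by $\ep_j=\ep t_j$.
\begin{itemize}
\item[(i)] If $\omega$ is extremal, does $\tilde M$ carry an extremal metric?
\item[(ii)] If $\omega$ has constant scalar curvature (Kcsc), which configurations of points allow a Kcsc metric on $\tilde M$?
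\end{itemize}
\end{problem*}

Arezzo and Pacard \cite{ap1} answered (ii) in the absence of Hamiltonian holomorphic vector fields. When such fields exist, blow ups of smooth points were treated in \cite{ap2,aps,Sz1,Sz2}, classes of orbifold surfaces in \cite{RS,Tip}, and Ricci flat models in \cite{Kummer}. The general answer to (i) is that there is no obstruction. Let $T$ be a maximal torus of Hamiltonian isometries of $(M,\omega)$.

\begin{teo}\label{extremal}
Suppose that $\omega$ is extremal and that $T$ lifts to a torus $\tilde T$ acting on $\tilde M$. Then, for every $t$ and every sufficiently small $\ep$, there is a $\tilde T$-invariant extremal metric on $\tilde M$.
\end{teo}

The answer to (ii) depends on the decay of the models. On the end of $X_j$ one has $\eta_j=\dd(|x|^2/2+\phi_j)$, where by \cite[Lemma 7.2]{ap1}
\begin{equation}\label{exp1}
\phi_j=\begin{cases} e(\Gamma_j)\,|x|^{4-2m}+O(|x|^{3-2m}) & m\ge3,\\ e(\Gamma_j)\log|x|+O(|x|^{-1}) & m=2.\end{cases}
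\end{equation}
Let ${\bf q}$ be the set of the points $p_j$ with $e(\Gamma_j)\ne0$. When ${\bf q}=\emptyset$, the result of \cite{ALM} is phrased in terms of the finer expansion
\begin{equation}\label{exp2}
\phi_j=-c(\Gamma_j)\,|x|^{2-2m}+O(|x|^{-2m}),\qquad c(\Gamma_j)\ne0 .
\end{equation}
We need one more constant. Extending the potential smoothly over $X_j$, we write $\eta_j=\zeta_j+\dd(\text{function})$ with $\zeta_j$ compactly supported, and set
\[
\nu(\Gamma_j)=-\frac1{m!}\int_{X_j}\zeta_j^m .
\]
Finally, let $s_\omega$ be the scalar curvature of $\omega$, and let $\varphi_1,\dots,\varphi_d$ be a basis of the Killing potentials of $\omega$ with zero mean.

\begin{teo}\label{kcsc}
Suppose that $\omega$ is Kcsc and that one of the following holds.
\begin{itemize}
\item[(a)] For some $a_j>0$, the matrix
\[
\Xi_{ij}=a_j\,\frac{e(\Gamma_j)}{|e(\Gamma_j)|}\,\varphi_i(p_j),\qquad 1\le i\le d,\quad p_j\in{\bf q},
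\]
has rank $d$ and its columns add up to zero.
\item[(b)] The set ${\bf q}$ is empty, the models satisfy \eqref{exp2}, and for some $b_j>0$ the matrix
\[
\Theta_{ij}=\frac{c(\Gamma_j)}{|c(\Gamma_j)|}\big(b_j\Delta_\omega\varphi_i(p_j)+c_j\varphi_i(p_j)\big),\qquad 1\le i\le d,\quad 1\le j\le S,
\]
has rank $d$ and its columns add up to zero, where
\begin{equation}\label{tuning}
c_j=b_j\,\frac{s_\omega\,|\Gamma_j|\,\nu(\Gamma_j)}{(m-1)\Sp\,c(\Gamma_j)} .
\end{equation}
\end{itemize}
Then for every sufficiently small $\ep$ there is $t$ such that $\tilde M$ carries a Kcsc metric.
\end{teo}

In Theorem \ref{kcsc} no vector field is required to lift, and some of the $p_j$ may be smooth points.

\begin{remark}\label{classes}
All the metrics lie in the class $[\omega]+\sum_j\ep_j^2[\zeta_j]$. In Theorem \ref{kcsc} one has $t=t^0+O(\ep^\beta)$ for some $\beta>0$, where in cases (a) and (b) respectively
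\begin{equation}\label{tzero}
(t^0_j)^{2m-2}=\frac{|\Gamma_j|\,a_j}{|k_m\,e(\Gamma_j)|},\qquad\qquad
(t^0_j)^{2m}=\frac{|\Gamma_j|\,b_j}{2(m-1)\Sp\,|c(\Gamma_j)|}.
\end{equation}
Here $k_m=8(m-1)(m-2)\Sp$ for $m\ge3$, and $k_2=-4|\mathbb S^3|$. In case (a) the $t_j$ with $p_j\notin{\bf q}$ can be prescribed.
\end{remark}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{ALM}, read as follows. The lift $\tilde T$ is presupposed by the first statement there. It does not exist for every resolution, so we list it as a hypothesis; invariance of the $\eta_j$ is proved, not assumed. In (b) the sign of $c(\Gamma_j)$ multiplies both terms, as in \cite[Proposition 4.4]{ALM}. Lastly, \cite{ALM} expresses $c_j$ through an integral over the model. In Subsection \ref{sec:tuning} we evaluate that integral and obtain \eqref{tuning}, after correcting a misprinted factor $\Sp$.
\end{remark}

The proof in \cite{ALM} matches Cauchy data across necks, separately in each of the three cases. The shortest earlier route we know proves Theorem \ref{extremal} by Sz\'ekelyhidi's scheme \cite{Sz1}, \cite[Chapter 8]{SzBook}. It then passes to Kcsc metrics through the expansion of the Futaki invariant by Arezzo, Della Vedova and Mazzieri \cite{ADVM}, a step which needs the vector fields to lift. (For resolutions of Fano type there is also the variational approach of \cite{BJT}, which rests on the general existence theory for extremal metrics.) The table compares the gluing proofs.

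\begin{center}\small
\begin{tabular}{l|p{3.4cm}|p{3.7cm}|p{3.1cm}}
 & \cite{ALM} & \cite{Sz1,SzBook} with \cite{ADVM} & This paper\\ \hline
Gluing & Cauchy data matching & cut-off on a neck & sum of the potentials\\ \hline
Linear theory & weighted Fredholm theory, deficiency spaces & weighted theory on base, model and cone & one $L^2$ inequality\\ \hline
Balancing & multi-pole solutions, tuning & Futaki invariant, equivariant forms & Green's and Stokes' formulas
\end{tabular}
\end{center}

Our strategy is the following. We add the potentials of the orbifold and of the model instead of interpolating between them. This leaves no neck radius to choose, and the error is small enough to need no correction, even in case (b). The linearized operator is essentially the square of $\db$ acting on gradients. We invert it using Hardy's inequality, Hartogs' theorem and hole filling, with no indicial roots and no separate argument for $m=2$. One fixed point then serves all three cases. It is extremal when $T$ lifts, and in the Kcsc case its obstruction is read off from the error of the initial metric.

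Several ingredients are borrowed. Solving modulo extended Killing potentials and then studying a finite dimensional obstruction follows \cite{aps,Sz1,Sz2}. Hartogs' theorem is used to exclude decaying vector fields in \cite{ap1}, and hole filling is due to Widman \cite{Widman}. Proposition \ref{hamiltonian} adapts the argument of \cite[Proposition 3.3]{ALM}; see \cite{Yao} for a general uniqueness theorem for the models. The use of Stokes' theorem in Subsection \ref{sec:kcsc} is as in \cite{ADVM}, and is related to the mass formula of \cite{HL}. Apart from \eqref{exp1} and the rationality of quotient singularities, we quote only textbook results.

\section{Notations and preliminaries}

We treat two cases together. In the \emph{extremal case} $T$ is as in Theorem \ref{extremal}. In the \emph{Kcsc case} we set $T=\{1\}$.

\begin{notation}
The scalar curvature $s$ and the Laplacian $\Delta=\operatorname{div}\nabla$ are the Riemannian ones, and $d\mu_\omega=\omega^m/m!$. The Euclidean form is $\omega_0=\dd|z|^2/2$, with Laplacian $\Delta_0$. For a tensor $w$, the estimate $w=O(g)$ includes $|\nabla^kw|\le C_kr^{-k}g$ for all $k$, where $r$ is the relevant radius. The parameter $t$ ranges in a compact set, $\ep$ is small, and constants do not depend on either.
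\end{notation}

\subsection{Singular points and local resolutions}

Near $p_j$ we use normal coordinates in which $T$ acts by unitary maps \cite{BM}, so that
\[
\omega=\dd\big(|z|^2/2+\psi_j\big),\qquad \psi_j=O(|z|^4),
\]
with $\psi_j$ invariant under $\Gamma_j$ and $T$. The model $X_j$ is connected, with a proper holomorphic map to $\CC^m/\Gamma_j$ that is biholomorphic outside a compact set. We write $|x|$ also for the pull back of the radius to $X_j$. Multiplying $\omega$ and the $\eta_j$ by constants only reparametrizes $\ep$. So we may assume that the balls $\{|z|\le3\}$ are defined and disjoint, that the end of $X_j$ contains $\{|x|\ge 1/2\}$, and that $\zeta_j$ is supported in $\{|x|<1\}$.

Under hypothesis (b) put $\tau=2m$ and let $H_j$ be the leading term of \eqref{exp2}. Otherwise put $\tau=2m-2$ and let $H_j$ be the leading term of \eqref{exp1}, possibly zero. Then $\phi_j=H_j+O(|x|^{1-\tau})$, and as distributions on $\CC^m$
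\begin{equation}\label{dirac}
\Delta_0^2H_j=\begin{cases}k_m\,e(\Gamma_j)\,\delta_0 & \tau=2m-2,\\ 2(m-1)\Sp\,c(\Gamma_j)\,\Delta_0\delta_0&\tau=2m.\end{cases}
\end{equation}

\subsection{The extremal equation}

For a real function $u$ let $\D u$ be the $J$-anti-invariant part of its Hessian. Its norm is a constant multiple of $|\db\nabla^{1,0}u|$, and $\D u=0$ exactly when $u$ is a Killing potential. A metric is extremal when $\D s=0$. For any K\"ahler metric one has \cite{LS,SzBook}
\begin{align}
s(\omega+\dd u)&=s_\omega-\tfrac12\LL_\omega u+Q(u),\label{taylor}\\
\LL_\omega u&=\Delta^2u+2\langle\Ric,\nabla^2u\rangle=2\D^*\D u-\langle\nabla s_\omega,\nabla u\rangle,\notag
\end{align}
where $Q$ vanishes to second order in the $2$-jet of $\dd u$. If $h$ is a Killing potential of $\omega$ and $u$ is invariant under $J\nabla h$, then $h+\frac12\langle\nabla h,\nabla u\rangle$ is a Killing potential of $\omega+\dd u$.

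On $M$ we define the finite dimensional space
\[
\KK=\{\varphi\in C^\infty(M)^T:\ \D\varphi=0\},
\]
with the $L^2$ norm $|\cdot|$. It contains $s_\omega$. In the extremal case $J\nabla\varphi$ lies in the Lie algebra of $T$ for every $\varphi\in\KK$, by maximality of $T$. In the Kcsc case $\KK$ is spanned by $1,\varphi_1,\dots,\varphi_d$.

\subsection{The glued metric}

We build $\tilde M$ using the identification $z=\ep_jx$, and write $U_j(\rho)=\{|x|<\rho/\ep_j\}\subset\tilde M$ for the resolved ball of radius $\rho$. Put $r=\max(|z|,\ep_j)$ on $U_j(2)$, and $r=2$ elsewhere. Let $\chi_\rho=\chi(|z|/\rho)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function
\begin{equation}\label{phieps}
\phi_{j,\ep}(z)=\ep_j^\tau H_j(z)+\ep_j^2(\phi_j-H_j)(z/\ep_j)=\ep_j^\tau H_j(z)+O\big(r^2(\ep/r)^{\tau+1}\big)
\end{equation}
agrees with $\ep_j^2\phi_j(z/\ep_j)$ up to a constant. Define $\omega_\ep=\ep_j^2\eta_j$ on $U_j(\ep_j)$,
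\begin{equation}\label{glued}
\omega_\ep=\dd\Big(\frac{|z|^2}2+(1-\chi_{\ep_j})\psi_j+\chi_1\phi_{j,\ep}\Big)\qquad\text{for }\ \ep_j\le|z|\le2,
\end{equation}
and $\omega_\ep=\omega$ elsewhere. Then
\begin{equation}\label{close}
\omega_\ep=\ep_j^2\eta_j+O(r^2)\ \text{ on }U_j(2),\qquad
\omega_\ep=\omega+O\big((\ep/r)^\tau\big)\ \text{ outside }\textstyle\bigcup_j U_j(\ep_j).
\end{equation}
Use the first estimate for $r\le\sqrt\ep$ and the second for $r\ge\sqrt\ep$. They show that $\omega_\ep$ is K\"ahler and uniformly equivalent to $\ep_j^2\eta_j$ on $U_j(2)$. Moreover each point $y$ has a coordinate ball $B_y$, of radius a small fixed multiple of $r(y)$, on which $r(y)^{-2}\omega_\ep$ has uniformly bounded geometry. Operators and integrals on $\tilde M$ refer to $\omega_\ep$ unless stated otherwise.

Fix $\alpha\in(0,1)$. Let $\|w\|_{k,a}$ be the supremum over $y$ of $r(y)^a$ times the scale invariant $C^{k,\alpha}$ norm of $w$ on $B_y$. For a number $\sigma\in(m-1,m)$, to be chosen in Proposition \ref{local}, we set
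\[
\|u\|_*=\|du\|_{3,\sigma-1},\qquad \|f\|_{**}=\|f\|_{0,\sigma+2}.
\]
Thus $|\nabla^ku|\le C\|u\|_*\,r^{2-k-\sigma}$ for $1\le k\le4$, and $|f|\le\|f\|_{**}\,r^{-2-\sigma}$.

\section{Linear analysis}

\subsection{Linear analysis on the model}

In this subsection we drop the index $j$ and put $r=\max(|x|,1)$ on $X$.

\begin{prop}\label{model}
For compactly supported functions $w$ and $(1,0)$-vector fields $V$ on $X$,
\begin{align}
\int r^a|w|&\le C_a\int r^{a+1}|\nabla w|\qquad(a>-2m),\label{hardy}\\
\int r^{-2}|V|^2&\le C\int|\db V|^2 .\label{coercive}
\end{align}
Moreover, a holomorphic vector field $V$ on $X$ with $V/r\in L^2$ vanishes.
\end{prop}

\begin{proof}
Integration by parts along a ray gives $(a+2m)\int_1^\infty|w|\,r^{a+2m-1}dr\le\int_1^\infty|\partial_rw|\,r^{a+2m}dr$. This bounds the part of the left side of \eqref{hardy} coming from $\{|x|\ge1\}$. The Poincar\'e inequality on $\{|x|\le2\}$ then bounds the rest.

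Next let $V$ be holomorphic with $V/r\in L^2$. On the end it lifts to a holomorphic map $\{|x|>1\}\to\CC^m$, which is entire by Hartogs' theorem. The mean value inequality gives $|V|\le C|x|^{1-m}$, so $V=0$.

Now let $V$ have compact support. Apply \eqref{hardy} to $|V|^2$ with $a=-2$ and use Cauchy--Schwarz, to get $\int r^{-2}|V|^2\le C\int|\nabla V|^2$. Since $\Ric=O(r^{-4})$, Bochner's formula gives $\int|\nabla V|^2\le2\int|\db V|^2+C\int r^{-4}|V|^2$. Hence, for a large fixed $R$,
\[
\int\big(|\nabla V|^2+r^{-2}|V|^2\big)\le C\int|\db V|^2+C\int_{r\le R}|V|^2 .
\]
If \eqref{coercive} failed, there would be $V_n$ with $\int r^{-2}|V_n|^2=1$ and $\int|\db V_n|^2\to0$. By the last inequality and Rellich's theorem, a subsequence would converge in $L^2_{loc}$ to a nonzero holomorphic field $V$ with $V/r\in L^2$. We have just excluded this.
\end{proof}

Both inequalities are scale invariant. They also survive a change to a uniformly equivalent metric, because $\db$ does not involve the metric. So they hold on $(U_j(2),\omega_\ep)$ with uniform constants. Taking $V=\nabla^{1,0}w$, we obtain
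\begin{equation}\label{key}
\int r^{-2}|\nabla w|^2\le C\int|\D w|^2\qquad\text{for $w$ supported in }\overline{U_j(2)} .
\end{equation}

The next result is needed only in the extremal case.

\begin{prop}\label{hamiltonian}
Let $Z$ be a holomorphic vector field on $X$ which on the end is linear, with Hermitian matrix. Then $\Imm Z$ preserves $\eta$ and $\phi$, and there is a real function $h$ on $X$ with $Z\lrcorner\,\eta=i\db h$ and $h=Z(|x|^2/2+\phi)$ on the end.
\end{prop}

\begin{proof}
Quotient singularities are rational \cite{Burns}, meaning that the higher direct images of $\mathcal O_X$ on $\CC^m/\Gamma$ vanish. As $\CC^m/\Gamma$ is Stein, $H^1(X,\mathcal O_X)=0$. Hence $Z\lrcorner\,\eta=i\db h$ for a complex function $h$. On the end $h-Z(|x|^2/2+\phi)$ is holomorphic. By Hartogs' theorem it extends to $\CC^m/\Gamma$, hence to $X$, and we subtract it from $h$.

Put $w=\Imm h$. The real field $\Imm Z$ kills radial functions, so on the end $w=(\Imm Z)\phi=O(|x|^{3-2m})$. By Cartan's formula, the Lie derivative of $\eta$ along $\Imm Z$ is $\dd w$. The flow of $\Imm Z$ is holomorphic, so it preserves the equation $s=0$, and \eqref{taylor} gives $\D^*\D w=0$. We multiply by $w$ and integrate by parts over $\{|x|\le R\}$. The boundary terms are $O(R^{2-2m})$, so $\D w=0$. By the last assertion of Proposition \ref{model}, $\nabla^{1,0}w=0$. Thus $w=0$.
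\end{proof}

\subsection{Linear analysis on the resolution}

We first transplant $\KK$ to $\tilde M$ by a linear map $\varphi\mapsto\varphi_\ep$, which fixes constants and does nothing outside the sets $U_j(2)$. In the Kcsc case we put
\[
\varphi_\ep=\varphi(p_j)+(1-\chi_{\ep_j})\big(\varphi-\varphi(p_j)\big)\qquad\text{on }U_j(2).
\]
In the extremal case define $Z$ by $Z\lrcorner\,\omega=i\db\varphi$. Near $p_j$ this field is linear with Hermitian matrix, and $\varphi=\varphi(p_j)+Z(|z|^2/2+\psi_j)$. It lifts to $X_j$ because $T$ does. By Proposition \ref{hamiltonian}, $\omega_\ep$ is therefore $T$-invariant. We put $\varphi_\ep=\varphi(p_j)+\ep_j^2h$ on $U_j(\ep_j)$. For $\ep_j\le|z|\le2$ we let $\varphi_\ep-\varphi(p_j)$ be $Z$ applied to the potential in \eqref{glued}. Then $\varphi_\ep$ is a Killing potential of $\omega_\ep$ for the lifted field.

In both cases, for $|\varphi|\le1$,
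\begin{equation}\label{transplant}
\varphi_\ep=\varphi(p_j)+O(r)\ \text{ on }U_j(2),\qquad
\varphi_\ep=\varphi+O\big(r(\ep/r)^\tau\big)\ \text{ outside }\textstyle\bigcup_jU_j(\ep_j).
\end{equation}
Together with \eqref{close}, this gives $\D\varphi_\ep=O\big(r^{-1}(\ep/r)^\tau\big)$ on $\tilde M$.

Let $K=\tilde M\setminus\bigcup_jU_j(1)$, which is a fixed compact subset of $M$.

\begin{prop}\label{local}
There is $\sigma\in(m-1,m)$ such that, for all $u\in C^{4,\alpha}(\tilde M)$,
\[
\|u\|_*\le C\big(\|\D^*\D u\|_{**}+\|du\|_{C^1(K)}\big).
\]
\end{prop}

\begin{proof}
Put $f=\D^*\D u$. Fix $j$ and consider the energy
\[
I(\rho)=\int_{U_j(\rho)}\big(|\D u|^2+r^{-2}|\nabla u|^2\big),\qquad \ep_j\le\rho\le2 .
\]
For $\rho\le1$ let $\bar u$ be the mean of $u$ on the annulus $A=U_j(2\rho)\setminus U_j(\rho)$, and let $w=\chi_\rho(u-\bar u)$. The Poincar\'e inequality on $A$ gives
\[
\int_A\big(|\D w|^2+r^{-2}|\nabla w|^2\big)\le C\big(I(2\rho)-I(\rho)\big).
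\]
On $U_j(\rho)$ we have $dw=du$. Also $\int\langle\D u,\D w\rangle=\int fw$. So \eqref{key} yields
\[
I(\rho)\le C\int|\D w|^2\le C\int|fw|+C_0\big(I(2\rho)-I(\rho)\big).
\]
We add $C_0I(\rho)$ to both sides and find
\[
I(\rho)\le\theta I(2\rho)+C\int|fw|,\qquad \theta=\frac{C_0}{1+C_0}<1 .
\]
The constant $\theta$ involves neither $\ep$ nor $\sigma$, and we may take it to be the same for all $j$. Choose $\kappa\in(0,1)$ with $4^\kappa\theta<1$, and set $\sigma=m-\kappa$. Then $2+\sigma<2m$, so \eqref{hardy} and Cauchy--Schwarz give
\[
\int|fw|\le C\|f\|_{**}\int r^{-1-\sigma}|\nabla w|\le C\|f\|_{**}\,\rho^\kappa I(2\rho)^{1/2}.
\]
Let $N=\sup_\rho\rho^{-2\kappa}I(\rho)$. For $\rho\le1$ we have shown that $\rho^{-2\kappa}I(\rho)\le4^\kappa\theta N+C\|f\|_{**}N^{1/2}$. For $1\le\rho\le2$ we have $I(\rho)\le I(1)+C\|du\|^2_{C^1(K)}$. Since $4^\kappa\theta<1$, it follows that
\[
N^{1/2}\le C\Lambda,\qquad \Lambda:=\|f\|_{**}+\|du\|_{C^1(K)} .
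\]
Consequently, on every ball $B_y$, slightly enlarged, the mean of $|\nabla u|^2$ is at most $C\Lambda^2r(y)^{2-2\sigma}$. By the Poincar\'e inequality, $u$ differs there from a constant by at most $C\Lambda r(y)^{2-\sigma}$ in quadratic mean. Schauder's interior estimate for $\D^*\D u=f$ on these balls gives $\|u\|_*\le C\Lambda$.
\end{proof}

Let $\mathcal B$ be the space of $u\in C^{4,\alpha}(\tilde M)^T$ such that $\int_Ku\varphi\,d\mu_\omega=0$ for all $\varphi\in\KK$. A Killing potential that vanishes on $K$ vanishes identically. Hence $\mathcal B$ has codimension $\dim\KK$.

\begin{prop}\label{inverse}
The operator
\[
\mathcal P:\mathcal B\times\KK\to C^{0,\alpha}(\tilde M)^T,\qquad \mathcal P(u,\lambda)=\D^*\D u+\lambda_\ep,
\]
is invertible, and $\|u\|_*+|\lambda|\le C\|\mathcal P(u,\lambda)\|_{**}$.
\end{prop}

\begin{proof}
The operator $\D^*\D$ is elliptic, self-adjoint and $T$-invariant on the compact space $\tilde M$. So $\mathcal P$ has index zero, and it suffices to prove the estimate. If it fails, there are $\ep_n\to0$ and $(u_n,\lambda_n)$ with $\|u_n\|_*+|\lambda_n|=1$ and $\|\mathcal P(u_n,\lambda_n)\|_{**}\to0$. The $u_n$ have mean zero on $K$. So, along a subsequence, $\lambda_n\to\lambda$ and $u_n\to u$ in $C^4_{loc}(M\setminus\{p_j\})$. The limit solves $\D^*\D u+\lambda=0$ for the metric $\omega$, and $|\nabla^ku|\le C|z|^{2-k-\sigma}$ near $p_j$ for $k=1,2$.

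Since $\sigma<m$, we have $u\in W^{2,2}(M)$. Cutting off a smooth test function $w$ at distance $\rho$ from the $p_j$ changes $\int\langle\D u,\D w\rangle$ by $O(\rho^{2m-2-\sigma})$, which tends to zero. So the equation holds weakly on all of $M$. Testing with $w=\lambda$ gives $\lambda=0$. Then $u$ is smooth and $\D u=0$, so $u\in\KK$, and the normalization on $K$ forces $u=0$. Now $\|\D^*\D u_n\|_{**}\to0$ and $\|du_n\|_{C^1(K)}\to0$. Proposition \ref{local} gives $\|u_n\|_*\to0$, a contradiction.
\end{proof}

\section{Nonlinear analysis}

\subsection{The scalar curvature of the glued metric}

\begin{lemma}\label{error}
On $\tilde M$ we have $E:=s(\omega_\ep)-(s_\omega)_\ep=O\big((\ep/r)^\tau\big)$. For $\ep_j\le|z|\le2$,
\begin{equation}\label{leading}
s(\omega_\ep)-s_\omega=-\tfrac12\,\ep_j^\tau\,\LL_\omega(\chi_1H_j)+O\big((\ep/r)^{\tau+1}\big),
\end{equation}
and $\LL_\omega(\chi_1H_j)=O(|z|^{-\tau})$ for $0<|z|\le2$.
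\end{lemma}

\begin{proof}
Since $\omega=\omega_0+O(|z|^2)$, the operator $\LL_\omega-\Delta_0^2$ takes functions with Hessian $O(g)$ to functions that are $O(g)$. As $H_j$ is biharmonic away from the origin, the last claim follows.

On $U_j(2\ep_j)$ we have $s(\omega_\ep)=O(1)$, by \eqref{close} and the scalar flatness of $\eta_j$. This is all that is claimed there. For $1\le|z|\le2$, \eqref{leading} follows from \eqref{taylor} and \eqref{phieps}.

In the remaining region consider
\[
F(a,b)=s\big(\omega_0+a\,\dd\psi_j+b\,\dd\phi_{j,\ep}\big),\qquad 0\le a,b\le1 .
\]
These metrics are convex combinations of $\omega_0$, $\omega$, $\ep_j^2\eta_j$ and $\omega_\ep$, so they are uniformly positive. By scaling,
\[
\partial_a^k\partial_b^lF=O\big(r^{-2}\,r^{2k}\,(\ep/r)^{l\tau}\big).
\]
Hence $f(b)=F(1,b)-F(0,b)$ satisfies $f''=O\big((\ep/r)^{2\tau}\big)$. Both $\omega_0$ and $\eta_j$ are scalar flat, so
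\[
s(\omega_\ep)-s_\omega=f(1)-f(0)=f'(0)+O\big((\ep/r)^{2\tau}\big),\qquad f'(0)=-\tfrac12(\LL_\omega-\Delta_0^2)\phi_{j,\ep}.
\]
Inserting \eqref{phieps} proves \eqref{leading}. The bound on $E$ follows from this and \eqref{transplant}.
\end{proof}

\subsection{The fixed point}

Set $\gamma=\min(\tau-\sigma,2)$. It is positive because $\sigma<m\le\tau$, and it equals $2$ when $\tau=2m$.

\begin{prop}\label{solution}
For $\ep$ small there is $(u,\lambda)\in\mathcal B\times\KK$, with $\|u\|_*+|\lambda|\le C\ep^{\sigma+\gamma}$, such that $\omega_\ep+\dd u$ is a smooth K\"ahler metric and
\begin{equation}\label{equation}
s(\omega_\ep+\dd u)=h+\tfrac12\langle\nabla h,\nabla u\rangle,\qquad h=(s_\omega+\lambda)_\ep .
\end{equation}
For fixed $\ep$, the function $\lambda$ depends continuously on $t$.
\end{prop}

\begin{proof}
Write $W=(u,\lambda)$ and $\|W\|=\|u\|_*+|\lambda|$. By \eqref{taylor}, equation \eqref{equation} reads
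\begin{equation}\label{fixed}
\mathcal PW=E+\mathcal N(W),\qquad \mathcal N(W)=\tfrac12\langle\nabla(E-\lambda_\ep),\nabla u\rangle+Q(u).
\end{equation}
Lemma \ref{error} gives $\|E\|_{**}\le C\ep^{\sigma+\gamma}$ and $\|\langle\nabla E,\nabla u\rangle\|_{**}\le C\ep^2\|u\|_*$. Since $r\ge C^{-1}\ep$, we have $\|\dd u\|_{2,0}\le C\ep^{-\sigma}\|u\|_*$. So on the ball $\|W\|\le c\,\ep^\sigma$, with $c$ small, $\omega_\ep+\dd u$ is K\"ahler. Taylor's formula on each rescaled $B_y$ then gives
\[
|Q(u)|\le Cr^{-2-2\sigma}\|u\|_*^2,\qquad
\|\mathcal N(W)-\mathcal N(W')\|_{**}\le C(\ep^2+c)\,\|W-W'\| .
\]
By Proposition \ref{inverse}, for $c$ and then $\ep$ small, $W\mapsto\mathcal P^{-1}(E+\mathcal N(W))$ maps this ball to itself with Lipschitz constant $1/2$. Its fixed point satisfies $\|W\|\le C\|E\|_{**}$, and it is smooth by elliptic regularity.

For fixed $\ep$ and nearby values of $t$, identify the spaces $\tilde M$ by stretching the annuli $\{\ep_j\le|z|\le1\}$ radially. Then \eqref{fixed} depends smoothly on $t$. Its solution is nondegenerate, is unique in the ball, and lies in the ball of half the radius. Continuity follows from the implicit function theorem.
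\end{proof}

\section{Balancing}

\subsection{The extremal case}

\begin{proof}[Proof of Theorem \ref{extremal}]
In \eqref{equation} the function $h$ is a Killing potential of $\omega_\ep$ for a field in the Lie algebra of $\tilde T$, and $u$ is $\tilde T$-invariant. So the right hand side is a Killing potential of $\omega_\ep+\dd u$, and this metric is extremal.
\end{proof}

\subsection{The Kcsc case}\label{sec:kcsc}

Now $s_\omega$ is constant, and the metric of Proposition \ref{solution} is Kcsc as soon as $\lambda$ is constant. For $\varphi\in\KK$ define
\[
B_j(\varphi)=\begin{cases}\dfrac{k_m\,e(\Gamma_j)}{2|\Gamma_j|}\,\varphi(p_j)&\tau=2m-2,\\[3mm]
\dfrac{(m-1)\Sp\,c(\Gamma_j)}{|\Gamma_j|}\,\Delta_\omega\varphi(p_j)+s_\omega\,\nu(\Gamma_j)\,\varphi(p_j)&\tau=2m.\end{cases}
\]

\begin{prop}\label{obstruction}
There is $\beta>0$ such that, for $\varphi\in\KK$ with $|\varphi|\le1$,
\[
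\int_M\lambda\varphi\,d\mu_\omega=\sum_j\ep_j^\tau B_j(\varphi)+O(\ep^{\tau+\beta}).
\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $E$.} Multiply \eqref{fixed} by $\varphi_\ep$ and integrate:
\[
\int\lambda_\ep\varphi_\ep=\int E\varphi_\ep+\int\big(\varphi_\ep\,\mathcal N(W)-\langle\D u,\D\varphi_\ep\rangle\big).
\]
By \eqref{close} and \eqref{transplant}, the left side is $\int_M\lambda\varphi\,d\mu_\omega+O(\ep|\lambda|)$. By the bounds on $W$, $E$, $Q$ and $\D\varphi_\ep$, the last integrand is at most
\[
C\ep^\gamma r^{-1}(\ep/r)^{\sigma+\tau}+C\ep^{2\gamma}r^{-2}(\ep/r)^{2\sigma}.
\]
Since $\sigma>m-1\ge1$, both exponents of $1/r$ exceed $2m$. So its integral is $O(\ep^{2m-1+\gamma}+\ep^{2m-2+2\gamma})$. For either value of $\tau$ this is $O(\ep^{\tau+\beta})$, with $\beta=\min(2\gamma,1/2)$.

The function $E$ vanishes outside the sets $U_j(2)$. It therefore suffices to show that
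\begin{equation}\label{claim}
\int_{U_j(2)}E\varphi_\ep=\ep_j^\tau B_j(\varphi)+O(\ep^{\tau+1}|\log\ep|).
\end{equation}
Indeed, the choice $\varphi=\lambda/|\lambda|$ then gives $|\lambda|=O(\ep^\tau)$, so the error $O(\ep|\lambda|)$ is negligible.

\smallskip
\emph{Step 2: Green's formula.} If $\tau=2m-2$ put $f=\varphi$ and $\ell=0$. If $\tau=2m$ put $f=\varphi-\varphi(p_j)$ and $\ell=1$. Then $f\in\KK$, and $f$ and $f_\ep$ are $O(r^\ell)$ near $p_j$. Lemma \ref{error}, \eqref{close} and \eqref{transplant} give
\[
\int_{U_j(2)}Ef_\ep=-\frac{\ep_j^\tau}2\int_{0<|z|<2}f\,\LL_\omega(\chi_1H_j)\,d\mu_\omega+O\Big(\ep^{2m+\ell}+\int r^\ell(\ep/r)^{\tau+1}\Big).
\]
The error term is $O(\ep^{\tau+1}|\log\ep|)$.

Now $\LL_\omega=2\D^*\D$ is self-adjoint and kills $f$. So the integral on the right, taken over $\{\rho<|z|<2\}$, equals a boundary term on $\{|z|=\rho\}$. Since $\omega=\omega_0+O(|z|^2)$, replacing $\omega$ by $\omega_0$ changes that term by $O(\rho)$. By the definition of distributional derivatives, the Euclidean boundary term tends to $-|\Gamma_j|^{-1}\langle\Delta_0^2H_j,f\rangle$ as $\rho\to0$. Hence
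\[
\int_{U_j(2)}Ef_\ep=\frac{\ep_j^\tau}{2|\Gamma_j|}\langle\Delta_0^2H_j,f\rangle+O(\ep^{\tau+1}|\log\ep|).
\]
By \eqref{dirac}, this is \eqref{claim} when $\tau=2m-2$. When $\tau=2m$ it gives the first term of $B_j$, and it remains to compute $\varphi(p_j)\int_{U_j(2)}E$.

\smallskip
\emph{Step 3: Stokes' formula.} Let $\tau=2m$. Choose a volume form on $X_j$ that is Euclidean for $|x|\ge1$, and let $\zeta_j'$ be its Ricci form, which is compactly supported. On $U_j(3)$, the form $\omega_\ep$ differs from $\ep_j^2\zeta_j$ by $\dd$ of a smooth function, and its Ricci form differs from $\zeta'_j$ in the same way. Near the boundary these two functions are potentials for $\omega$ and for its Ricci form, defined on the whole orbifold ball. By Stokes' theorem, passing from that ball to $U_j(3)$ changes the volume by $-\ep_j^{2m}\nu(\Gamma_j)$. It changes the total scalar curvature by $A_j\ep_j^{2m-2}$, where $A_j=\frac2{(m-1)!}\int_{X_j}\zeta_j'\wedge\zeta_j^{m-1}$. Therefore
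\[
\int_{U_j(2)}E=A_j\,\ep_j^{2m-2}+s_\omega\,\nu(\Gamma_j)\,\ep_j^{2m}.
\]
By Lemma \ref{error} the left side is $O(\ep^{2m}|\log\ep|)$, so $A_j=0$. This gives the second term of $B_j$ and proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kcsc}]
Use the variables $y_j=t_j^\tau$, and let $y^0$ correspond to the point $t^0$ of \eqref{tzero}. In case (a), choose $t_j^0>0$ freely for $p_j\notin{\bf q}$. Let $B$ be the matrix with entries $B_j(\varphi_i)$. In case (a), $y_j^0B_j(\varphi_i)=\frac{k_m}{2|k_m|}\Xi_{ij}$ for $p_j\in{\bf q}$, and the other columns vanish. In case (b), \eqref{tuning} gives $y_j^0B_j(\varphi_i)=\frac12\Theta_{ij}$. So in both cases $B$ has rank $d$ and $By^0=0$.

By Propositions \ref{solution} and \ref{obstruction}, the map
\[
F_\ep(y)=\ep^{-\tau}\Big(\int_M\lambda\varphi_i\,d\mu_\omega\Big)_{1\le i\le d}
\]
is continuous near $y^0$ and equals $By+O(\ep^\beta)$. Choose $d$ columns of $B$ forming an invertible matrix $B'$, and let $y'$ vary in the corresponding coordinates. The map $y'\mapsto y'-B'^{-1}F_\ep(y^0+y')$ is continuous and $O(\ep^\beta)$. By Brouwer's theorem it has a fixed point of size $O(\ep^\beta)$. There $\lambda$ is orthogonal to $\varphi_1,\dots,\varphi_d$, hence constant, and by \eqref{equation} the metric $\omega_\ep+\dd u$ is Kcsc. This also proves Remark \ref{classes}.
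\end{proof}

\subsection{The tuning constant}\label{sec:tuning}

This subsection only identifies \eqref{tuning} with the condition of \cite{ALM}; the proofs above do not use it. We drop the index $j$ and write $c=c(\Gamma)$, $\nu=\nu(\Gamma)$. In \cite[\S4.5]{ALM} one finds the constant
\[
\mathtt c_4=\frac{|\Gamma|}{c\,\Sp}\int_X\big(\LL_\eta w+2s_\omega\big)\,d\mu_\eta .
\]
Here $w$ is smooth. Near infinity it is the quartic part of $\psi$, whose $U(m)$-average is $-s_\omega|x|^4/(16m(m+1))$, plus a lower order term with average zero.

Since $\eta$ is scalar flat, $\LL_\eta w=\operatorname{div}(\nabla\Delta w+2\Ric\nabla w)$. So its integral over $\{|x|\le R\}$ is a flux through the sphere of radius $R$. By \eqref{exp2}, $\Ric=O(|x|^{-2m-4})$. Thus, up to $o(1)$ as $R\to\infty$, we may drop the Ricci term and replace $\eta$ by the radial metric with potential $|x|^2/2-c|x|^{2-2m}$. We may then replace $w$ by its average.

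Put $\xi=2(m-1)c\,R^{-2m}$. On the sphere of radius $R$, the radial metric has the eigenvalue $1+\xi$ with multiplicity $m-1$, and the eigenvalue $1-(m-1)\xi$ in the radial complex direction. Up to relative errors $O(\xi^2)$, its volume form is Euclidean and the flux of the gradient of a radial function $f$ is $|\Gamma|^{-1}\Sp R^{2m-1}(1+(m-1)\xi)f'(R)$. To the same order, $\Delta|x|^4=8R^2\big(m+1+(m-1)\xi\big)$. Hence
\[
\int_{|x|\le R}\LL_\eta w\,d\mu_\eta=-\frac{s_\omega\Sp}{|\Gamma|}\Big(\frac{R^{2m}}m+\frac{4(m-1)^2c}{m(m+1)}\Big)+o(1).
\]
By Stokes' theorem,
\begin{equation}\label{volume}
\int_{|x|\le R}d\mu_\eta=\frac{\Sp}{|\Gamma|}\Big(\frac{R^{2m}}{2m}+(m-1)c\Big)-\nu+o(1).
\end{equation}
Combining the two formulas, we obtain
\begin{equation}\label{cfour}
\frac{s_\omega}m\Big(1+\frac{(m-1)^2}{m+1}\Big)-\frac{\mathtt c_4}{2(m-1)}=\frac{s_\omega\,|\Gamma|\,\nu}{(m-1)\Sp\,c}.
\end{equation}

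The left side is the ratio $c_j/b_j$ of \cite[Theorem 1.2]{ALM}, except that there $\mathtt c_4$ is divided by $\Sp$ a second time. Ricci flat models show that this extra factor is a misprint. Their volume form is Euclidean, so \eqref{volume} gives $\nu=(m-1)\Sp c/|\Gamma|$. Then \eqref{cfour} gives $\mathtt c_4=-4(m-1)^2s_\omega/(m(m+1))$, the value recorded in \cite[\S4.5]{ALM}. It also gives $c_j=s_\omega b_j$, the condition of \cite{Kummer}, which the formula with the extra factor does not reproduce.

\end{document}
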